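# Axioms for Φ-Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solution concepts for finite normal-form games that satisfy the axioms common to Brandl's characterizations of correlated equilibrium and coarse correlated equilibrium. They are exactly the clone-invariant concepts that are defined by linear inequalities on the players' regrets and deter all unconditional deviations. Correlated equilibrium is the finest of them, coarse correlated equilibrium is the coarsest, and a continuum lies in between. Two further axioms single out the Φ-equilibria of no-regret learning. If players are treated alike or separately, every such concept arises by letting deviators observe their recommendations through noisy channels.

## 1 Introduction

Correlated equilibrium and coarse correlated equilibrium belong to a large family. Any set Φ of rules for disobeying a mediator defines a solution concept, which returns the distributions over action profiles from which no rule in Φ is a profitable deviation. These Φ-equilibria are the standard description of what no-regret learners achieve. Their definition builds in a lot: a list of deviations that does not depend on payoffs, and linear incentive constraints. We derive this structure from axioms that mention neither deviations nor regret.

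We work in the model of Brandl (2026), in which a solution concept assigns a set of correlated strategies to every game with a given set of players. *Consistency* says that a correlated strategy that solves two games also solves their convex combinations. *Consequentialism* says that duplicating an action has no effect, provided that the two copies convey the same information. *Weak rationality* says that a strictly dominant action is recommended at least occasionally. We call a solution concept *coherent* if it has these three properties and is total, continuous, and convex-valued.

Brandl obtains correlated equilibrium by strengthening weak rationality, and coarse correlated equilibrium by strengthening consequentialism. His theorems do not say what the six shared axioms imply by themselves. We answer this question.

First, every coherent solution concept returns all correlated equilibria and only coarse correlated equilibria (Theorem 1). The two classical concepts are therefore the extremes of coherence.

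Second, a consequentialist solution concept is coherent exactly when it is a Φ-equilibrium concept that deters unconditional deviations (Theorem 2). Here a deviation may carry a cost, and it may add up the gains of several players. Both features disappear under two more axioms, which leaves the usual Φ-equilibria (Corollary 1).

Third, we describe the deviations explicitly for solution concepts that are anonymous or separable (Theorem 3). A deviator sends her recommendation through a noisy channel and reacts to the output. A useless channel gives coarse correlated equilibrium, and a perfect one gives correlated equilibrium.

## 2 Related Work

The closest work is Brandl (2026), whose axioms we use. The long part of both of his proofs shows that all correlated equilibria are returned, and it needs one of his two strengthened axioms. We obtain this inclusion from the shared axioms by a coupling argument. We borrow two of his devices: the passage to a homogeneous refinement, and the decomposition of payoffs along adjacent action profiles. The classification in Theorems 2 and 3 has no counterpart in his paper.

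For independent randomization, Brandl and Brandt (2024) show that totality, consistency, consequentialism, and weak rationality leave only Nash equilibrium. Our Lemma 1(b) is a simple case of their technique of averaging over permuted actions. Sandomirskiy, Sung, Tamuz, and Wincelberg (2025) and Brandl and Brandt (2026) give other axiomatic foundations for equilibrium play without correlation.

Correlated equilibrium is due to Aumann (1974), and coarse correlated equilibrium to Moulin and Vial (1978). Greenwald and Jafari (2003) introduced Φ-equilibria and showed that Φ-no-regret learning converges to them; see also Stoltz and Lugosi (2007). This literature takes Φ as given. We know of no earlier axiomatic characterization of the class.

Theorem 2 resembles Young's (1975) characterization of scoring rules, where a consistency axiom and a separation argument produce a linear representation. The added difficulty here is that our axioms give convexity in the game and in the correlated strategy only separately. We overcome it with large payments that depend on other players' signals, in the spirit of Crémer and McLean (1988). We also use the known fact that scoring rules turn distributions with distinct conditional beliefs into strict correlated equilibria (Kizilkale, Rodriguez, and Vohra, 2026; Awaya and Krishna, 2026).

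## 3 Preliminaries

The set of players is $N=\{1,\dots,n\}$ with $n\ge2$. A game is a function $G\colon A\to\mathbb R^n$ on a product $A=A_1\times\dots\times A_n$ of nonempty finite sets. A correlated strategy is an element $p\in\Delta(A)$, with marginals $p_i$ and $p_{-i}$. An action $a_i$ is *unplayed* if $p_i(a_i)=0$. A solution concept $f$ assigns a set $f(G)\subseteq\Delta(A)$ to each game $G$ on $A$.

We write $\chi_a$ for the unit vector at $a$, $\mathrm{uni}$ for a uniform distribution, and $[m]=\{1,\dots,m\}$. With $e_i$ the $i$th unit vector of $\mathbb R^n$, $e_ig$ is the game in which player $i$ has payoff function $g$ and all others receive $0$.

Given surjections $\phi_i\colon A_i\to A_i'$ and a game $G'$ on $A'$, the game $G'\circ\phi$ is a *blow-up* of $G'$. Actions with the same image are *clones*. We write $\phi_*p$ for the image of $p$, and call $p$ *clone-symmetric* if
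$$p(a)=(\phi_*p)(\phi(a))\prod_{i\in N}\sigma_i(a_i),$$
where each $\sigma_i$ restricts to a probability distribution on each set of clones. This is equivalent to Brandl's definition.

The *regret matrices* $R(p,G)=(R_i(p,G))_{i\in N}$ are
$$R_i(p,G)(a_i,b_i)=\sum_{a_{-i}}p(a_i,a_{-i})\bigl(G_i(b_i,a_{-i})-G_i(a_i,a_{-i})\bigr).$$
They are bilinear in $(p,G)$ and vanish on the diagonal. Inequalities between regret matrices are entrywise, and "$<$" means strict inequality in every off-diagonal entry. For clone-symmetric $p$,
$$R_i(p,G'\circ\phi)(a_i,b_i)=\sigma_i(a_i)\,R_i(\phi_*p,G')(\phi_i(a_i),\phi_i(b_i)).\tag{1}$$

The set $\mathit{CE}(G)$ of correlated equilibria consists of all $p$ with $R(p,G)\le0$. The set $\mathit{CCE}(G)$ of coarse correlated equilibria consists of all $p$ for which all column sums of all $R_i(p,G)$ are nonpositive.

A *deviation* on $A$ is a pair $(Q,c)$ of matrices $Q_i\in\mathbb R_{\ge0}^{A_i\times A_i}$, $i\in N$, and a cost function $c\in\mathbb R_{\ge0}^A$. The entry $Q_i(a_i,b_i)$ is the rate at which $i$ replaces the recommendation $a_i$ by $b_i$. We say that $p$ *deters* the deviation in $G$ if
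$$\sum_{i\in N}\langle Q_i,R_i(p,G)\rangle\le\langle c,p\rangle.\tag{2}$$
If Φ specifies a set of deviations for each $A$, then $\mathit{EQ}_\Phi(G)$ is the set of correlated strategies that deter all of them in $G$.

A deviation is *elementary* if $c=0$ and $Q_j=0$ for all players but one. After rescaling and adjusting the irrelevant diagonal, the remaining matrix is stochastic. Thus, elementary deviations give the usual Φ-equilibria. An elementary deviation is *external* if this matrix has ones in a single column and zeros elsewhere.

## 4 The axioms

A solution concept is *total* if its values are nonempty, *convex-valued* if they are convex, and *continuous* if its graph is closed for each $A$. The next three axioms are Brandl's.

**Definition 1 (Consistency).** For all games $G,G'$ on $A$ and all $\lambda\in[0,1]$, $f(G)\cap f(G')\subseteq f(\lambda G+(1-\lambda)G')$.

**Definition 2 (Consequentialism).** For every blow-up $G'\circ\phi$ and every clone-symmetric $p$, we have $p\in f(G'\circ\phi)$ if and only if $\phi_*p\in f(G')$.

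In particular, we may relabel actions and add or remove unplayed clones.

An action $b_i$ is *dominant* if $G_i(b_i,a_{-i})>G_i(a_i,a_{-i})$ for all $a_i\ne b_i$ and all $a_{-i}$.

**Definition 3 (Weak rationality).** If $b_i$ is dominant in $G$ and $p\in f(G)$, then $p_i(b_i)>0$.

**Definition 4 (Coherence).** A solution concept is coherent if it is total, continuous, convex-valued, consistent, consequentialist, and weakly rational.

Brandl's first theorem states that $\mathit{CE}$ is the only coherent concept that is *rational*, meaning that it never recommends an action strictly dominated by another action. His second states that $\mathit{CCE}$ is the only coherent concept that is *strongly consequentialist*, meaning that Definition 2 holds for all $p$.

Three further properties appear in some of our results.

**Definition 5 (Homogeneity, separability, anonymity).** A solution concept is *homogeneous* if $f(tG)=f(G)$ for all $t>0$. It is *separable* if $f(G)=\bigcap_if(e_iG_i)$. It is *anonymous* if it commutes with permutations of the players.

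Separability says that whether a player obeys does not depend on the other players' payoffs.

## 5 Results

The first result identifies the finest and the coarsest coherent solution concept.

**Theorem 1.** *Every coherent solution concept $f$ satisfies $\mathit{CE}\subseteq f\subseteq\mathit{CCE}$.*

The main result describes everything in between.

**Theorem 2.** *A consequentialist solution concept is coherent if and only if it equals $\mathit{EQ}_\Phi$ for some Φ that contains all external deviations.*

The deviations in Theorem 2 depend only on the action sets. Hence, a coherent solution concept uses payoffs only through the regret matrices, and it evaluates these by linear inequalities.

**Corollary 1.** *A consequentialist solution concept is coherent, homogeneous, and separable if and only if it equals $\mathit{EQ}_\Phi$ for some Φ that consists of elementary deviations and contains all external ones.*

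It remains to see which Φ are compatible with consequentialism. A *test* $(M,c)$ consists of nonempty finite sets $X_i,Y_i$ and matrices $M_i\in\mathbb R_{\ge0}^{X_i\times Y_i}$ for $i\in N$, together with a function $c\colon X_1\times\dots\times X_n\to\mathbb R_{\ge0}$. A correlated strategy $p$ *passes* the test in $G$ if, for all maps $\alpha_i\colon A_i\to X_i$ and $\beta_i\colon Y_i\to A_i$,
$$\sum_{i\in N}\sum_{a_i\in A_i}\sum_{y\in Y_i}M_i(\alpha_i(a_i),y)\,R_i(p,G)(a_i,\beta_i(y))\le\langle c,\alpha_*p\rangle.\tag{3}$$

Think of $M_i$ as a channel. Player $i$ encodes her recommendation as the input $\alpha_i(a_i)$. The channel emits $y$ at rate $M_i(\alpha_i(a_i),y)$ and otherwise stays silent. She plays $\beta_i(y)$ after output $y$ and obeys after silence.

Unlike a deviation, a test applies to games of every size. A set of tests *defines* the solution concept that returns the correlated strategies passing all of them. The *external test* for $i$ has singleton sets $X_j,Y_j$, $M_i=(1)$, $M_j=(0)$ for $j\ne i$, and $c=0$.

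**Theorem 3.** *Every set of tests that includes the external tests defines a coherent solution concept. Conversely, every coherent solution concept that is anonymous or separable is defined by such a set.*

For example, take one costless test for each player $i$, with $M_i=\binom{\kappa}{1}$ for some $\kappa\ge1$ and $M_j=0$ otherwise. The resulting concept requires that, for every action $b_i$, the total loss from switching to $b_i$ is at least $\kappa$ times the total gain. Gains and losses are computed recommendation by recommendation. The case $\kappa=1$ is $\mathit{CCE}$, and the intersection over all $\kappa$ is $\mathit{CE}$. The single channel $\binom10$ also gives $\mathit{CE}$.

These concepts are pairwise distinct. Let $p$ be uniform on $(1,\dots,1)$ and $(2,\dots,2)$. Let all payoffs be $0$, except that one player has a third action that pays her $1$ when the others all play $1$ and $-\lambda$ when they all play $2$. Then $p$ is returned exactly when $\kappa\le\lambda$.

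## 6 Proof outlines

The inclusion $\mathit{CE}\subseteq f$ rests on a coupling lemma. It lets the players play many dependent copies of a game at once, as long as they can generate all copies from any single one without communicating. We choose the dependence so that some action becomes dominant and yet is never recommended. Weak rationality then forces $f$ to return all pure Nash equilibria and the uniform equilibrium of matching pennies. These two facts generate all correlated equilibria (Appendices B and C).

Once $f$ contains $\mathit{CE}$, lowering the regrets of a solution yields another solution. The central step shows that regrets can also be averaged across different games and different correlated strategies. Each player receives a tag that is almost uninformative about which component was drawn. Her payoff reacts so strongly to her neighbor's tag that she faces the incentives of that component. In the limit the tags are pure noise and can be removed. Consequently, $f$ is described by a single convex set of pairs $(p,R)$ for each $A$. Separation gives Theorem 2, and symmetrizing this set gives $f\subseteq\mathit{CCE}$ (Appendix D).

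For Theorem 3, we apply separation to summaries of solutions of games of all sizes. Random labels turn such summaries back into solutions of a large blow-up (Appendix E).

## 7 Discussion

**Remark 1 (Convex-valuedness).** Return all $p$ for which $p_1\otimes\dots\otimes p_n$ is a Nash equilibrium. This concept is total, continuous, consistent, strongly consequentialist, and rational. It returns perfectly correlated play in matching pennies, so it is not contained in $\mathit{CCE}$. In a coordination game with common payoffs $2$ and $1$ on the diagonal and $0$ elsewhere, it omits the equal mixture of the two pure equilibria, so it does not contain $\mathit{CE}$.

Both halves of Theorem 1 therefore need convex-valuedness. The example also answers two questions in Brandl's Remark 1. Convex-valuedness is needed for his second theorem, and Nash and correlated equilibrium are not the only concepts that satisfy the other axioms of his first. We do not know whether continuity is needed for Theorem 2.

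**Remark 2 (Costs and approximate equilibria).** Let $W_i=\sum_{a_i}\max_{b_i}R_i(a_i,b_i)$ be the swap regret of player $i$. The coarse correlated equilibria with $W_i\le1$ for all $i$ form a coherent concept that is not homogeneous. Thus, costs cannot be omitted from Theorem 2. The linear representation in Proposition 3 does not use weak rationality. It holds for every continuous, convex-valued, consistent, and consequentialist coarsening of $\mathit{CE}$, including the approximate equilibrium notions with these properties.

**Remark 3 (The hypothesis of Theorem 3).** Some coherent concepts are not defined by tests. Let
$$\ell_k=-\max_{B\subseteq A_1,\,1\le|B|\le k}\ \sum_{a_1}\max_{b\in B}R_1(a_1,b),$$
and return the coarse correlated equilibria with $R_1\le0$ and $W_2\le\sum_{k\ge1}\ell_k$. If $R_1\le0$, then $\ell_k\ge0$, with equality for $k\ge|A_1|$. The conditions are closed and convex in $R$, and they are invariant under cloning by (1). So the concept is coherent.

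Take $p\in\mathit{CCE}(G)$ with $G_1=0$ and $W_2>0$. It is not returned. Now clone every action $m$ times, and index all recommendations by one common, independent, uniform label in $[m]$. Pay player 1 the amount $\delta>0$ if her label matches that of player 2. Then $\sum_k\ell_k=\delta(m-1)/2$, so the new correlated strategy is returned for large $m$.

Apply any test with encodings that ignore the labels. Each side of (3) then differs from its value for $(p,G)$ by $O(\delta)$, uniformly in $m$. Hence, $p$ passes every test that all returned correlated strategies pass. The same concept shows that sums over players cannot be omitted from Theorem 2.

# APPENDIX

## A Preliminaries

**Lemma 1 (Basic operations).** *Let $f$ be convex-valued, consistent, and consequentialist.*

*(a) Merging. If $p\in f(G'\circ\phi)$, then $\phi_*p\in f(G')$.*

*(b) Averaging. Let $p\in f(G)$ and $p(a_i,\cdot)=p(a_i',\cdot)$. Replace $a_i$ and $a_i'$ by one action that has their average payoffs and their total probability. The resulting correlated strategy is returned in the resulting game.*

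*Proof.* (a) Average $p$ over all permutations of clones. The result lies in $f(G'\circ\phi)$, is clone-symmetric, and has image $\phi_*p$.

(b) Swapping the two actions fixes $p$. By consistency, $p$ is returned in the average of $G$ and the swapped game. There the two actions are clones, and (a) applies. ∎

Identify a tuple $(a^1,\dots,a^m)$ of profiles in $A$ with a profile in $\tilde A=\prod_iA_i^m$. We say that $\tilde p\in\Delta(\tilde A)$ is *locally generated* by $p$ if, for every $t\in[m]$, it can be sampled as follows. Draw $a^t$ from $p$, and independently draw a finite-valued random variable $\omega$. Each player $i$ then computes $(a_i^s)_{s\ne t}$ from $a_i^t$ and $\omega$.

**Lemma 2 (Coupling).** *Let $f$ be as in Lemma 1, and let $\tilde p$ be locally generated by $p\in f(G)$. Then $\tilde p\in f(\tilde G)$, where $\tilde G(a^1,\dots,a^m)=\frac1m\sum_tG(a^t)$.*

*Proof.* Fix $t$. The game $(a^1,\dots,a^m)\mapsto G(a^t)$ is a blow-up of $G$. Conditional on $\omega$, at most one clone of each action is played. So the conditional distribution is clone-symmetric with image $p$, and it is returned. Convex-valuedness shows that $\tilde p$ is returned in this blow-up. Consistency lets us average over $t$. ∎

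The next lemma is due to Brandl (2026). We include the short proof.

**Lemma 3 (Homogeneous refinement).** *If $f$ is coherent, then $f^*(G)=\bigcap_{t>0}f(tG)$ is coherent and homogeneous.*

*Proof.* A constant game is a blow-up of a game with one profile. Hence, $f$ returns all pure profiles in it, and therefore all correlated strategies. Consistency with the zero game gives $f(tG)\subseteq f(sG)$ for $0<s\le t$. So $f^*(G)$ is a nested intersection of nonempty compact sets. The other axioms pass to the intersection. ∎

To prove $\mathit{CE}\subseteq f$, we may replace $f$ by $f^*$. **In Appendices B and C, $f$ is coherent and homogeneous.** It then satisfies *additivity*: $f(G)\cap f(G')\subseteq f(G+G')$.

## B Pure Nash equilibria

**Lemma 4 (Uninformative dominant actions).** *Let $p\in f(G)$, and let $b$ be a dominant action of player $i$ such that $p(b,\cdot)$ is proportional to $p_{-i}$. Then $p_i(b)=1$.*

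*Proof.* Let $\pi=p_i(b)$, which is positive by weak rationality, and suppose that $\pi<1$. Let $p'$ be $p$ conditioned on $a_i\ne b$. By assumption, $p'_{-i}=p_{-i}$.

Choose $m$ with $\pi\le1-1/m$. Let $E\subsetneq[m]$ be the complement of a uniformly random singleton with probability $\pi m/(m-1)$, and empty otherwise. Each $t$ lies in $E$ with probability $\pi$. Independently of $E$, draw $m$ independent profiles from $p'$. Overwrite the action of player $i$ by $b$ in the profiles with index in $E$. Let $\tilde p$ be the distribution of the resulting tuple $(a^1,\dots,a^m)$.

Each $a^t$ has distribution $p$. The conditional distribution of $E$ given $a^t$ depends only on whether $a_i^t=b$. So $\tilde p$ is locally generated: let $\omega$ contain the other $m-1$ draws from $p'$ and one sample of $E$ from each of these two conditional distributions. Player $i$ selects the appropriate sample and overwrites her actions accordingly.

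By Lemma 2, $\tilde p\in f(\tilde G)$. The action $(b,\dots,b)$ is dominant in $\tilde G$, and it is unplayed because $E\ne[m]$. This contradicts weak rationality. ∎

**Proposition 1 (Pure Nash equilibria).** *If $a$ is a pure Nash equilibrium of $G$, then $\chi_a\in f(G)$.*

*Proof.* For $\emptyset\ne S\subseteq N$ and $v\in\mathbb R^n$, let $B_{S,v}$ be the game in which each $l\in S$ chooses $y_l\in\{0,1\}$, all other players have the single action $0$, and the payoff vector is $v\prod_{l\in S}y_l$.

Expand $G$ in products of indicators of actions $b_l\ne a_l$. This writes $G$ as a constant plus a sum of blow-ups of games $B_{S,v}$, in each of which $a$ is mapped to the zero profile. The terms with $S=\{i\}$ have $v=G(b_i,a_{-i})-G(a)$, and so $v_i\le0$. By additivity, it suffices to show that $\chi_0\in f(B_{S,v})$ in the following two cases.

*Case 1: $S=\{i\}$ and $v_i\le0$.* If $v_i<0$, this follows from totality and Lemma 4. Continuity covers $v_i=0$.

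*Case 2: $|S|\ge2$.* Every $v$ is a sum of two vectors that each vanish in some coordinate in $S$. So we may assume that $v_i=0$ for some $i\in S$.

Let $i$ choose $x_i\in\{-1,0,1\}$, and let each other $l\in S$ choose $x_l\in\{-1,1\}$. For $\delta>0$, consider the game
$$H^\delta(x)=v\prod_{l\in S}x_l+\delta e_i\mathbf 1[x_i=0].$$
Action $0$ is dominant for $i$. For each $l\in S\setminus\{i\}$, the game is invariant under changing the signs of both $x_i$ and $x_l$. Averaging any solution over the group generated by these symmetries gives an invariant $p\in f(H^\delta)$. Both $p_{-i}$ and $p(0,\cdot)$ are then constant functions. By Lemma 4, $p=\chi_0\otimes\mathrm{uni}$. By continuity, $p\in f(H^0)$.

Give each $l\in S\setminus\{i\}$ an unplayed clone of action $1$, and average her two played actions. She now has actions $0$ and $1$, and she plays $0$. Give $i$ an unplayed clone of action $1$, average it with her unplayed action $-1$, and merge the result with action $0$. Lemma 1 yields $\chi_0\in f(B_{S,v})$. ∎

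## C Correlated equilibria

**Lemma 5 (Matching pennies).** *Let distinct players $i,j$ choose signs $x_i,x_j\in\{-1,1\}$, let all others have one action, and let $G(x)=(e_i-e_j)x_ix_j$. Then $\mathrm{uni}\in f(G)$.*

*Proof.* Averaging over the symmetry $x\mapsto-x$ gives a solution $p(x)=(1+\rho x_ix_j)/4$ with $\rho\in[-1,1]$. Suppose that $\rho\ne0$. By relabeling the actions of $j$ and exchanging the roles of $i$ and $j$ if necessary, we may assume that $\rho>0$.

Add an unplayed clone of each action of $j$, and average these two clones. This gives $j$ an unplayed action $0$ that yields the payoff vector $0$.

Choose an odd $m\ge1/\rho$. There is a random vector $\xi\in\{-1,1\}^m$ such that each coordinate has mean $\rho$ and $\sum_t\xi^t>0$ always. Indeed, take a suitable mixture of the all-ones vector and a uniformly random vector with sum $1$. Let $x_i^1,\dots,x_i^m$ be independent uniform signs, independent of $\xi$, and let $x_j^t=\xi^tx_i^t$. Call the resulting distribution $\tilde p$. Each pair $(x_i^t,x_j^t)$ has distribution $p$.

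To generate $\tilde p$ locally from coordinate $t$, let $\omega$ contain independent uniform signs $\tau^s$ and vectors $\xi_+$ and $\xi_-$ distributed as $\xi$ given $\xi^t=1$ and $\xi^t=-1$, respectively. (A vector is arbitrary if its condition has probability $0$.) For $s\ne t$, the players put
$$(x_i^s,x_j^s)=\begin{cases}(\tau^s,\ \xi_+^s\tau^s)&\text{if }\xi_+^s=\xi_-^s,\\(\tau^sx_i^t,\ \xi_+^s\tau^sx_j^t)&\text{otherwise.}\end{cases}$$
The product $x_i^sx_j^s$ equals $\xi_+^s$ if $x_i^tx_j^t=1$ and $\xi_-^s$ otherwise. The signs $x_i^s$ are independent and uniform, independently of these products and of coordinate $t$. So this procedure produces $\tilde p$, and Lemma 2 gives $\tilde p\in f(\tilde G)$.

Let $z=(0,\dots,0)$ be the action of $j$ that consists of zeros. Let $P$ be the game that pays $j$ the amount $-2$ at every profile outside the support of $\tilde p$ at which she does not play $z$. All other payoffs in $P$ are $0$. Every profile in the support of $\tilde p$ is a pure Nash equilibrium of $P$. So $\tilde p\in f(P)$ by Proposition 1, and hence $\tilde p\in f(\tilde G+P)$.

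In $\tilde G+P$, action $z$ always pays $j$ zero. Her other actions pay $-\frac1m\sum_t\xi^t<0$ on the support of $\tilde p$ and at most $-1$ off it. Thus, $z$ is dominant and unplayed, which contradicts weak rationality. ∎

**Proposition 2 (Containment of $\mathit{CE}$).** $\mathit{CE}\subseteq f$.

*Proof.* *Step 1.* Apply Lemma 5 to the game $(e_j-e_l)x_jx_l$. Give $j$ an unplayed clone of action $1$ and average her two played actions. We obtain the same payoff formula with $x_j\in\{0,1\}$, and $\chi_0\otimes\mathrm{uni}$ is returned in this game.

*Step 2.* Fix $j$, $a_j\in A_j$, and $q\in\Delta(A_{-j})$. We claim that $\chi_{a_j}\otimes q\in f(e_jg)$ whenever
$$g(a_j,\cdot)=0\quad\text{and}\quad\langle q,g(b_j,\cdot)\rangle\le0\ \text{ for all }b_j\in A_j.$$

Call two profiles in $A_{-j}$ adjacent if they differ in exactly one coordinate. First, let $q$ be uniform on a set $E$ that is connected under adjacency. Then $g$ is a sum of

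- one function that vanishes on row $a_j$ and is nonpositive on $A_j\times E$, and
- nonnegative multiples of functions $h=\chi_{(b_j,s)}-\chi_{(b_j,s')}$ with $b_j\ne a_j$ and adjacent $s,s'\in E$.

For the first summand, the claim follows from Proposition 1 and convex-valuedness. By additivity, it remains to treat $h$.

Let $l$ be the player whose actions in $s$ and $s'$ differ. Blow up the game of Step 1 to a game $H$ on $A$, with $x_j=1$ only for $b_j$ and $x_l=1$ only for $s_l$. Then $\bar p=\frac12(\chi_{(a_j,s)}+\chi_{(a_j,s')})$ lies in $f(H)$.

The game $e_jh-H$ vanishes whenever $j$ plays $a_j$, and it pays $j$ zero whenever the others play $s$ or $s'$. So $(a_j,s)$ and $(a_j,s')$ are pure Nash equilibria of it, and $\bar p\in f(e_jh-H)$. Additivity gives $\bar p\in f(e_jh)$. All other profiles in $\{a_j\}\times E$ are pure Nash equilibria of $e_jh$. The claim for $h$ follows by convex-valuedness.

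Next, let $q$ have positive rational entries with common denominator $m$. Replace each action of one player $l\ne j$ by $m$ clones. Write $(s,t)$ for the profile $s$ with $l$ using the $t$th clone. The set $E=\{(s,t):1\le t\le mq(s)\}$ is connected, and the uniform distribution on it has image $q$. The claim follows from the first case and Lemma 1(a).

Finally, let $q$ be arbitrary. Subtract $\delta>0$ from all rows of $g$ other than $a_j$. The hypothesis then holds for all positive rational distributions close to $q$. Continuity proves the claim.

*Step 3.* Let $p\in\mathit{CE}(G)$ and $j\in N$. For an action $a_j$ with $p_j(a_j)>0$, let $q$ be the conditional distribution on $A_{-j}$. Write $G_j=g+g'$ with $g'(b_j,s)=G_j(a_j,s)$. Step 2 applies to $g$, and every profile is a pure Nash equilibrium of $e_jg'$. Hence, $\chi_{a_j}\otimes q\in f(e_jG_j)$. Mixing over $a_j$ gives $p\in f(e_jG_j)$, and summing over $j$ gives $p\in f(G)$. ∎

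## D $f=\mathit{EQ}_\Phi$

We no longer assume homogeneity. Call a solution concept *regular* if it is continuous, convex-valued, consistent, and consequentialist, and contains $\mathit{CE}$. By Lemma 3 and Proposition 2, every coherent concept is regular. **Until the proofs of the theorems, $f$ is only assumed to be regular.**

**Lemma 6 (Monotonicity).** *If $p\in f(G)$ and $R(p,G')\le R(p,G)$, then $p\in f(G')$.*

*Proof.* For every $t\ge1$, $p$ is a correlated equilibrium of $t(G'-G)$. Consistency gives $p\in f\bigl((1-\frac1t)G+G'-G\bigr)$. Let $t\to\infty$. ∎

**Lemma 7 (Pooling regrets).** *Let $G^1,\dots,G^m$ and $G$ be games on $A$, let $p^k\in f(G^k)$ for each $k$, and let $\lambda\in\Delta([m])$ have full support. If $p=\sum_k\lambda_kp^k$ and*
$$R(p,G)<\sum_k\lambda_kR(p^k,G^k),$$
*then $p\in f(G)$.*

*Proof.* Let $\tilde A_i=A_i\times[m]$, call the second coordinate $\omega_i$ the tag of $i$, and let $\phi$ forget the tags. For $\varepsilon\in(0,1)$, define
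$$\nu^k=(1-\varepsilon)\lambda+\varepsilon\chi_k,\qquad\tilde p^k=p^k\otimes(\nu^k)^{\otimes n},\qquad\tilde p=\sum_k\lambda_k\tilde p^k.$$
By consequentialism, $\tilde p^k\in f(G^k\circ\phi)$. With $\bar G=\sum_k\lambda_kG^k$ and players counted modulo $n$, let
$$\tilde G_i(a,\omega)=\bar G_i(a)+\frac1\varepsilon\bigl(G_i^{\omega_{i+1}}(a)-\bar G_i(a)\bigr).$$
Under $\tilde p^k$, the tag $\omega_{i+1}$ is independent of $(a,\omega_i)$. Averaging $\tilde G_i$ over $\omega_{i+1}\sim\nu^k$ gives exactly $G_i^k$. Hence, $R(\tilde p^k,\tilde G)=R(\tilde p^k,G^k\circ\phi)$, and $\tilde p^k\in f(\tilde G)$ by Lemma 6. Convex-valuedness gives $\tilde p\in f(\tilde G)$.

By (1), the entries of $R_i(\tilde p,\tilde G)$ and $R_i(\tilde p,G\circ\phi)$ at $((a_i,s),(b_i,t))$ are, respectively,
$$\sum_k\lambda_k\nu^k(s)R_i(p^k,G^k)(a_i,b_i)\quad\text{and}\quad\sum_k\lambda_k\nu^k(s)R_i(p^k,G)(a_i,b_i).$$
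Both vanish if $a_i=b_i$. Otherwise, since $\nu^k(s)\to\lambda_s>0$, the first exceeds the second for small $\varepsilon$. So Lemma 6 gives $\tilde p\in f(G\circ\phi)$ for small $\varepsilon$, and Lemma 1(a) gives $p\in f(G)$. ∎

The next lemma creates the strict inequalities that Lemma 7 needs.

**Lemma 8 (Strict extension).** *Let $G$ be a game on $A$ and $p\in\Delta(A)$. Add at least two unplayed clones for each player, and let $\phi\colon\hat A\to A$ be the corresponding map. There are a game $\hat G$ on $\hat A$ and a distribution $r\in\Delta(\hat A)$ with full support such that*
$$R(p,\hat G)=R(p,G\circ\phi)\quad\text{and}\quad R(r,\hat G)<0.$$
*If $p_\eta=(1-\eta)p+\eta r$ lies in $f(\hat G)$ for all $\eta\in(0,1)$, then $p\in f(G)$.*

*Proof.* Let $r_{a_i}$ denote the restriction of $r(a_i,\cdot)$ to $\hat A_{-i}\setminus A_{-i}$, a set with at least two elements. For generic $r$ with full support, these vectors are pairwise nonproportional for each $i$.

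Define $F_i(a_i,\cdot)$ to be $r_{a_i}/\|r_{a_i}\|_2$ on this set and $0$ on $A_{-i}$. Then $R(p,F)=0$, and $R(r,F)<0$ by the Cauchy–Schwarz inequality. Take $\hat G=G\circ\phi+tF$ with $t$ large. The last assertion follows from continuity, Lemma 6, and consequentialism. ∎

Consider the affine space of pairs $(p,R)$, where $p\in\mathbb R^A$ has sum $1$ and $R$ is a tuple of matrices with zero diagonals. Let $\mathcal C_A^\circ$ be the convex hull of all pairs with $p\in f(G)$ and $R\le R(p,G)$ for some $G$. Let $\mathcal C_A$ be its closure. Both sets are closed under lowering $R$ and under relabeling actions. The zero game shows that they contain $(q,0)$ for all $q\in\Delta(A)$.

**Proposition 3 (Linear representation).** *We have $p\in f(G)$ if and only if $(p,R(p,G))\in\mathcal C_A$. Moreover, $f=\mathit{EQ}_\Phi$ for some Φ.*

*Proof.* Only the "if" part of the first claim needs proof. Let $(p,R(p,G))\in\mathcal C_A$, and apply Lemma 8.

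By (1), adding the unplayed clones acts on pairs $(p,R)$ by a linear, order-preserving map. By consequentialism, this map sends $\mathcal C_A$ into $\mathcal C_{\hat A}$. Hence, $(p,R(p,\hat G))\in\mathcal C_{\hat A}$.

The pair $(r,R(r,\hat G))$ is interior to $\mathcal C_{\hat A}^\circ$, because $r$ has full support and its regrets are negative. The pair $(p_\eta,R(p_\eta,\hat G))$ lies on the open segment between these two pairs, so it is interior as well. Thus, $(p_\eta,R')\in\mathcal C_{\hat A}^\circ$ for some $R'>R(p_\eta,\hat G)$. Lemma 7 gives $p_\eta\in f(\hat G)$, and Lemma 8 gives $p\in f(G)$.

The closed convex set $\mathcal C_A$ is an intersection of half-spaces $\sum_i\langle Q_i,R_i\rangle\le\langle c,p\rangle$. Constants are absorbed into $c$, and we take the diagonals of the $Q_i$ to be zero. Since $R$ can be lowered, $Q_i\ge0$. Since $(\chi_a,0)\in\mathcal C_A$, $c\ge0$. Let Φ consist of these deviations. ∎

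**Proof of Theorem 1.** Let $f$ be coherent. We already know that $\mathit{CE}\subseteq f$. Suppose that $p\in f(G)$ and that column $b$ of $R_i(p,G)$ has a positive sum.

By adding unplayed clones and relabeling, we may assume that $A_j=B$ for all $j\ne i$ and $A_i=B\cup\{b\}$, where $b\notin B$ is unplayed. Average $(p,R(p,G))$ over all permutations of the actions of $i$ in $B$. We obtain $(p',R')\in\mathcal C_A$ such that $p'$ is supported on $B^n$, row $b$ of $R_i'$ is zero, and $R_i'(a_i,b)=\gamma>0$ for all $a_i\in B$.

Let $q$ be uniform on the diagonal $D$ of $B^n$. Define a game $H$ as follows. Put $H_i(b,\cdot)=0$. On $D$, put $H_i=-\gamma|B|/2$ and $H_j=0$ for $j\ne i$. Let all remaining payoffs be $-L$, where $L>0$. Then $b$ is dominant in $H$.

We have $R_i(q,H)(a_i,b)=\gamma/2$ for all $a_i\in B$. All regrets for switching between distinct actions in $B$ tend to $-\infty$ as $L\to\infty$. So for large $L$, $R(q,H)$ is strictly below $R'$ in every off-diagonal entry outside row $b$ of player $i$.

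Let $q_\eta=(1-\eta)q+\eta p'$. Action $b$ is unplayed under $q_\eta$, so $R(q_\eta,H)\le R'$ for small $\eta>0$. Hence, $R(q_\eta,\eta H)\le\eta R'$. Moreover,
$$(q_\eta,\eta R')=(1-\eta)(q,0)+\eta(p',R')\in\mathcal C_A.$$
Proposition 3 gives $q_\eta\in f(\eta H)$. This contradicts weak rationality. ∎

**Proof of Theorem 2.** A coherent $f$ equals some $\mathit{EQ}_\Phi$ by Proposition 3. By Theorem 1, adding the external deviations to Φ changes nothing.

Conversely, the inequalities (2) are closed, linear in $p$, and affine in $G$. So $\mathit{EQ}_\Phi$ is continuous, convex-valued, and consistent. It contains all Nash equilibria and is therefore total. If a dominant action is unplayed, the external deviation to it is not deterred. This gives weak rationality. ∎

**Proof of Corollary 1.** Let $f=\mathit{EQ}_\Phi$ be homogeneous and separable. Inequality (2) holds for all positive multiples of $G$ exactly when its left-hand side is nonpositive. So all costs can be set to zero. For the game $e_iG_i$, the inequality then reads $\langle Q_i,R_i(p,G)\rangle\le0$. By separability, we may replace each deviation by its $n$ elementary components. The converse is immediate. ∎

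## E Characterization by tests

**Lemma 9 (Tests satisfy the axioms).** *Every solution concept defined by a set of tests is regular.*

*Proof.* Each instance of (3) has the form (2), so only consequentialism needs proof. Let $p$ be clone-symmetric for $G'\circ\phi$, with weights $\sigma_i$. We use (1) in both directions.

Consider (3) for $(\phi_*p,G')$ and maps $\alpha',\beta'$. It coincides with (3) for $(p,G'\circ\phi)$ and the maps $\alpha'\circ\phi$ and $\psi\circ\beta'$, where each $\psi_i$ is any right inverse of $\phi_i$.

Conversely, consider (3) for $(p,G'\circ\phi)$ and maps $\alpha,\beta$. Draw right inverses $\psi_i$ at random, choosing each clone according to $\sigma_i$, independently across players. The inequality is the expectation of (3) for $(\phi_*p,G')$ and the maps $\alpha\circ\psi$ and $\phi\circ\beta$. ∎

**Proposition 4 (Representation by tests).** *Let $f$ be regular. Assume that for each player $i$, there are a game $H$ and $q\in f(H)$ such that $R_i(q,H)$ has a positive entry. Then $f$ is defined by the set of all tests that all of its solutions pass.*

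*Proof.* Let $g$ be the concept defined by these tests. Clearly, $f\subseteq g$. Let $p\in g(G)$.

Apply Lemma 8, adding so many clones that each $\hat A_j$ is at least as large as every action set in the $n$ games of the hypothesis. Since $g$ is regular, consequentialism and Lemma 6 give $p\in g(\hat G)$. It suffices to show that $p_\eta\in f(\hat G)$ for each $\eta\in(0,1)$. We write $A$ for $\hat A$ from now on.

*Step 1 (Summaries).* Let $H$ be a game on $B$, let $q\in f(H)$, and take maps $\alpha_i\colon B_i\to A_i$ and $\beta_i\colon A_i\to B_i$. The associated *summary* is the pair $(\alpha_*q,T)$ with
$$T_i(x,y)=\sum_{b\in\alpha_i^{-1}(x)}R_i(q,H)(b,\beta_i(y)),\qquad x,y\in A_i.$$
The diagonals of these matrices need not vanish. Let $\mathcal D$ be the convex hull of all pairs obtained from summaries by lowering entries of $T$. It contains $(q,0)$ for all $q\in\Delta(A)$.

As in Proposition 3, every closed half-space containing $\mathcal D$ has the form $\sum_i\langle M_i,T_i\rangle\le\langle c,q\rangle$ with $M_i\ge0$ and $c\ge0$. Such a pair $(M,c)$ is a test with $X_i=Y_i=A_i$ that all solutions of $f$ pass. Since $p\in g(\hat G)$, inequality (3) for the identity maps shows that $(p,R(p,\hat G))$ lies in the closure of $\mathcal D$.

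*Step 2 (An interior point).* Fix $i$, and take $q\in f(H)$ such that $R_i(q,H)$ has a positive entry. Choose all $\alpha_j$ injective. For $j\ne i$, let $\beta_j\circ\alpha_j$ be the identity. Let $\beta_i(\alpha_i(b))$ maximize row $b$ of $R_i(q,H)$. Then $T_i$ has positive trace, and every other $T_j$ has trace zero.

Averaging over $i$ and over all relabelings of $A$ gives $(\mathrm{uni},T^+)\in\mathcal D$, where all diagonal entries of $T^+$ are positive. For small $\delta>0$, $R(r,\hat G)$ is strictly below $\delta T^+$ in every entry, including the diagonal. Also, every distribution near $r$ has the form $\delta\,\mathrm{uni}+(1-\delta)q'$ with $q'\in\Delta(A)$. Hence, $(r,R(r,\hat G))$ is interior to $\mathcal D$.

By Step 1, so is $(p_\eta,R(p_\eta,\hat G))$. Thus, there is a finite convex combination $(p_\eta,\bar T)$ of summaries such that $\bar T$ strictly exceeds $R(p_\eta,\hat G)$ in every entry, including the diagonal.

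*Step 3 (Realizing summaries).* Let $\tilde A_i=A_i\times[m]$ for large $m$. Consider one of these summaries, given by $(q,H,\alpha,\beta)$. Independently across players, draw uniformly random injections $s_i\colon B_i\to[m]$. Give $b\in B_i$ the label $(\alpha_i(b),s_i(b))$.

Let $\phi_i\colon\tilde A_i\to B_i$ send the label of $b$ to $b$, and every other pair $(y,t)$ to $\beta_i(y)$. Let $\tilde q$ be the image of $q$ under the labeling. By consequentialism, $\tilde q\in f(H\circ\phi)$.

The expectation of $\tilde q$ is $\alpha_*q\otimes\mathrm{uni}$. An action $b\in\alpha_i^{-1}(x)$ receives the label $(x,s)$ with probability $1/m$. Given this event, any other fixed pair $(y,t)$ is a label with probability at most $|B_i|/(m-1)$. So the expectation of $R_i(\tilde q,H\circ\phi)$ has the off-diagonal entry
$$T_i(x,y)/m+O(m^{-2})$$
at $((x,s),(y,t))$.

Combining the finitely many summaries, we find $(p_\eta\otimes\mathrm{uni},\tilde R)\in\mathcal C_{\tilde A}$, where $\tilde R_i$ has off-diagonal entries $\bar T_i(x,y)/m+O(m^{-2})$. By (1), the regrets of $p_\eta\otimes\mathrm{uni}$ in the blow-up of $\hat G$ to $\tilde A$ are $R_i(p_\eta,\hat G)(x,y)/m$. For large $m$, they are at most $\tilde R$. Proposition 3 and consequentialism give $p_\eta\in f(\hat G)$. ∎

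**Proof of Theorem 3.** The first statement follows from Lemma 9 and Theorem 2. For the converse, let $f$ be coherent. By Theorem 1, the external tests can be added to any set of tests that defines $f$. Note that the costless test with $M_i=\binom10$ and $M_j=0$ for $j\ne i$ expresses the condition $R_i\le0$.

Suppose that $f$ is anonymous. If $f=\mathit{CE}$, these $n$ tests define it. Otherwise, some player has a positive regret in some solution. By anonymity, the same is true of every player, and Proposition 4 applies.

Suppose that $f$ is separable. Each concept $f^i(G)=f(e_iG_i)$ is regular. It returns every correlated strategy when $G_i=0$, so every player $j\ne i$ has a positive regret in some solution of $f^i$. If $i$ does too, Proposition 4 applies to $f^i$. If not, then $f^i(G)=\{p:R_i(p,G)\le0\}$, which is defined by one test. The union of the $n$ resulting sets of tests defines $f=\bigcap_if^i$. ∎
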